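\documentclass[onecolumn]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{\Large Sharp Conditions for Naked Singularities in Higher
Dimensional Dust Collapse}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Spherical dust collapse is studied in any space-time dimension $n\ge4$,
with an arbitrary energy function and without expanding the initial data
in a series. Conditions for the local and global visibility of the central
singularity are obtained in terms of one ratio, the delay in the collapse
of a shell divided by its Schwarzschild radius. The constants are explicit
and best possible, and the threshold is resolved to logarithmic order. As
a consequence, all smooth data free of shell crossing are classified,
provided the density vanishes at most to finite order at the centre. The
known restriction of naked singularities to $n\le5$ turns out to need a
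positive central density. Without it, smooth asymptotically flat data
produce globally naked curvature singularities in every dimension.
\end{abstract}

\maketitle

\section{\normalsize\bf{Introduction}}

The singularity theorems [1] leave open whether the end point of
gravitational collapse can be observed, and the Cosmic Censorship
Conjecture [2] asserts that generically it cannot. The spherical dust cloud
is the standard test of this assertion. In four dimensions its central
shell-focusing singularity can be naked, both locally and globally [3,4].\\

Debnath and Chakraborty [5] considered the problem in $n$ dimensions. For
marginally bound collapse with zero density gradient at the centre they
found naked singularities only for $n\le5$, and they left the non-marginal
case undecided. Goswami and Joshi [6] then concluded that smooth data give
a black hole for $n\ge6$ whatever the energy function. Giamb\`o and
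Quintavalle [7] treated a larger class of matter models. Mizuno, Ohashi and
Shiromizu [8] proved a necessary and sufficient condition for five
dimensional clouds starting from rest, and Lovelock gravity has recently
been examined in [9]. These analyses rest on the leading terms of an
expansion about the centre. The expansions in [5--8] also presuppose a
non-zero central density. (It is remarked in [7] that the degenerate case
could be treated as Weitkamp [10] did for $n=4$.)\\

Less is known for general profiles. Jhingan and Kaushik [11] gave a
sufficient condition for global visibility in four dimensional marginally
bound collapse, in the form of a lower bound on the derivative of the
collapse time with respect to the mass. For null dust in four dimensions,
Wheeler [12] obtained conditions on the ratio of the Vaidya mass to the
advanced time which do not depend on the form of the mass function. Our aim
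is to find sharp conditions of this kind for timelike dust, in all
dimensions and for all energy functions. The way we use upper and lower
limits, and the logarithmic refinement, are modelled on Hille's treatment
of the Riccati equation [13].\\

Let $p(r)$ be the proper time by which the shell $r$ becomes singular later
than the centre, divided by the Schwarzschild radius of the mass inside it.
We prove that, with limits taken as $r\to0$, the central singularity is
$$
\text{naked if }\ \liminf p>\kappa_n,\qquad
\text{covered if }\ \limsup p<\kappa_n\ \text{ or }\ \liminf p<\lambda_n,
$$
where
\begin{equation}\label{const}
\kappa_n=\frac{4}{(n-1)(n-3)}
\left(\frac{1+\sqrt{2n-5}}{2}\right)^{\frac{4n-10}{n-3}},\qquad
\lambda_n=\left(\frac{n-1}{2}\right)^{\frac{2}{n-3}} .
\end{equation}
This is done in section II, which also gives conditions for global
visibility and treats the threshold $p\to\kappa_n$. Section III shows that
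none of the three inequalities can be improved. In section IV we obtain a
necessary and sufficient condition for smooth data, with the central
density allowed to vanish to any finite order, and construct smooth data
with a globally naked singularity for every $n\ge4$.

\section{\normalsize\bf{Non-marginally bound case}}

Put $q=n-3$ and $\alpha=2/(n-1)$, so that $1/\alpha=1+q/2$. The
$n$-dimensional Tolman-Bondi solution is [5]
\begin{equation}\label{metric}
ds^2=-dt^2+\frac{R'^2}{1+f(r)}dr^2+R^2d\Omega^2_{n-2},\qquad
\dot R^2=\frac{F(r)}{R^q}+f(r),\qquad
\rho=\frac{(n-2)F'}{2R^{n-2}R'} .
\end{equation}
In this section $f$ is arbitrary and may also vanish. The cloud occupies
$r\le r_b$ and has a Schwarzschild-Tangherlini exterior. We take
$R(0,r)=r$ and $\dot R(0,r)=-rH(r)$ with $H\ge0$, and write $m=F/r^{n-1}$,
so that $f=r^2(H^2-m)$. The shell $r$ reaches $R=0$ at the time
\begin{equation}\label{ts}
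t_s(r)=\int_0^1\frac{du}{\sqrt{Q(u,r)}},\qquad Q=H^2+m\,(u^{-q}-1).
\end{equation}
Throughout the paper we assume the following.\\

(A) $F$ and $H$ are $C^2$ on $(0,r_b]$, where $F>0$, $F'\ge0$ and $f>-1$.
The functions $H$ and $m$ are bounded.

(B) There is no shell crossing, i.e., $R'>0$ for $r>0$ and
$0\le t<t_s(r)$.\\

No differentiability is required at the centre. By (A), $f=O(r^2)$.
Differentiating $t_s-t=\int_0^R(f+Fu^{-q})^{-1/2}du$ with respect to $r$
and letting $t\to t_s$ gives $t_s'=\lim R'/|\dot R|\ge0$. So $t_s$ is
non-decreasing and has a limit $t_0$ as $r\to0$, which is positive by (A).
The central singularity is the point $O=(t_0,0)$ of the $t$-$r$ plane. We
call it {\it naked} if some future directed causal curve, radial or not,
tends to $O$ in the past, and {\it covered} otherwise. It is {\it globally
naked} if such a curve reaches $r_b$ with $R^q>F$, from where a light ray
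escapes to infinity.\\

We introduce
\begin{equation}
T=t-t_0,\quad \tau=t_s-t_0,\quad \mu=F^{1/q},\quad p=\frac{\tau}{\mu},
\quad x=\frac{R}{\mu},\quad z=\frac{R}{T}.
\end{equation}
The apparent horizon is $x=1$. Integration of (\ref{metric}) gives
\begin{equation}\label{Phi}
\tau-T=\mu\,\Phi(x,f),\qquad \Phi(x,f)=\int_0^x\frac{du}{\sqrt{f+u^{-q}}},
\end{equation}
and therefore, at every point with $T>0$,
\begin{equation}\label{key}
p=\frac{x}{z}+\Phi(x,f).
\end{equation}
By a {\it ray} we mean an outgoing radial null geodesic,
$dT/dr=R'/\sqrt{1+f}$. Along a ray
\begin{equation}\label{V}
\frac{dR}{dT}=V(x,f)=\sqrt{1+f}-\sqrt{f+x^{-q}}
=\frac{1-x^{-q}}{\sqrt{1+f}+\sqrt{f+x^{-q}}} .
\end{equation}
Equations (\ref{key}) and (\ref{V}) contain no derivative of the data,
which is why no expansion will be needed. The function $V$ increases with
$x$, has the sign of $x-1$, and decreases with $f$ when $x>1$. Every causal
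curve has $dR/dT\le V$. Since $V<0$ near a singular point with $r>0$, no
causal curve leaves such a point, and only $O$ can be naked.\\

For $f=0$ we have $V_0(x)=1-x^{-q/2}$ and $\Phi_0(x)=\alpha x^{1/\alpha}$.
In general
\begin{equation}\label{err}
|V-V_0|\le2\sqrt{|f|}\ \ \text{for all }x,\qquad
V-V_0=O(f),\ \ \Phi-\Phi_0=O(f)\ \ \text{uniformly for bounded }x .
\end{equation}
We shall need the function
\begin{equation}\label{h}
h(x)=\frac{x}{V_0(x)}+\Phi_0(x)\quad(x>1),\qquad
h'(x)=\frac{y\,(y^2-y-q/2)}{(y-1)^2},\quad y=x^{q/2}.
\end{equation}
It tends to infinity as $x\to1$ and as $x\to\infty$. Its only critical
point is at
\begin{equation}
y_*=\tfrac12\left(1+\sqrt{2n-5}\right),\qquad x_*=y_*^{2/q}.
\end{equation}
Using $y_*-1=q/(2y_*)$ we find
$\min h=4x_*y_*^4/[q(q+2)]=\kappa_n$.\\

We also need three properties of rays. Arguments of this type are standard
[3,14], and we give them under our hypotheses.\\

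$(a)$ {\it A ray which has $x\le1$ at some point has $x\le1$ afterwards.}
Indeed $\mu'\ge0$, and $V\le q(x-1)/\sqrt{1+f}$ for $x\ge1$. So on a compact
piece of the ray $d(R-\mu)/dr\le C(R-\mu)$ wherever $R\ge\mu$, and
Gronwall's inequality applies. It follows that {\it a ray from $O$ has $x>1$
near $O$}. Otherwise it would have $x\le1$ throughout, and $R$ would be
non-increasing along it, although $0<R\le r\to0$ in the past.\\

$(b)$ {\it Every point of a causal curve from $O$ lies on a ray from $O$.}
Follow the ray through that point into the past. It cannot end at $R=0$
with $r>0$, as we saw above. Nor can it reach $T=0$ with $r>0$. For in that
case the causal curve would lie at smaller $r$ than the ray for small $T$,
and as it obeys $dr/dT\le\sqrt{1+f}/R'$ it could never meet the ray. So the
ray continues to $r\to0$ with $0<T<\tau\to0$.\\

$(c)$ {\it Let $\tau>0$ on $(0,r_0]$, and let $\gamma_i$ be the rays
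starting at $T=0$, $r=r_i$, where $r_i\downarrow0$. If they all satisfy
$R\ge vT$ while $r\le r_0$, with one constant $v>0$, then they converge to
a ray from $O$ which reaches $r_0$.} The bound keeps $\gamma_i$ away from
$R=0$, so it reaches $r_0$. Rays do not cross, so $T_i(r)$ increases with
$i$ to a limit $T(r)>0$. The limit curve has $R\ge vT>0$. It therefore lies
in the regular region, and it is a ray by continuous dependence. It tends to
$O$ because $0<T<\tau$.\\

$(i)$~~Sufficient condition :\\

Let $\bar f(r)$ be the supremum of $f$ on $(0,r]$. Suppose that for some
$x_0>1$ and all $r\in(0,r_0]$
\begin{equation}\label{suff}
f+x_0^{-q}>0\qquad\text{and}\qquad
p\ge\frac{x_0}{V(x_0,\bar f)}+\Phi(x_0,f).
\end{equation}
At the starting point of $\gamma_i$ we have $\Phi(x,f)=p$, so $x>x_0$.
Suppose that $x$ first falls to $x_0$ at some $r\le r_0$. Up to this point
$dR/dT\ge V(x_0,\bar f(r))$, and $R>0$ at $T=0$. Hence $z>V(x_0,\bar f(r))$
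there, and (\ref{key}) contradicts (\ref{suff}). So $x>x_0$ and
$R\ge V(x_0,\bar f(r_0))T$ on every $\gamma_i$. By $(c)$, a ray from $O$
reaches $r_0$ with $x\ge x_0$.

For $x_0=x_*$ the bound on $p$ in (\ref{suff}) tends to $\kappa_n$ as
$r\to0$. Thus (\ref{suff}) holds with a small $r_0$ whenever
$\liminf p>\kappa_n$.\\

$(ii)$~~Necessary conditions :\\

Let $O$ be naked and take a ray from it. If $\limsup p$ is finite, then $x$
is bounded near $O$, because $\Phi(x,f)\le p$. Let $\bar x\ge1$ be the upper
limit of $x$ at $O$. Since $R\to0$ at $O$, $z$ is the mean value of $V$ over
$(0,T)$, and so $\limsup z\le V_0(\bar x)$. Evaluating (\ref{key}) along a
sequence on which $x\to\bar x$, we find that $\bar x>1$ and
\begin{equation}\label{nec1}
\limsup p\ge h(\bar x)\ge\kappa_n .
\end{equation}

Next, let $r_0$ be any shell which the ray reaches with $x>1$. Put
$\tau_0=\tau(r_0)$, and let $\beta=\beta(r_0)$ be the supremum of
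$\sqrt{|f|}$ on $(0,r_0]$. For $u\le x$ we have
$\sqrt{f+u^{-q}}\le(x/u)^{q/2}(x^{-q/2}+\beta)$, so that
$\Phi\ge\alpha x/(x^{-q/2}+\beta)$. Also
$x/\Phi=R/(\tau-T)\ge R/(\tau_0-T)$ for $r\le r_0$. With (\ref{err}) this
gives the linear inequality
\begin{equation}\label{lin}
\frac{dR}{dT}\le1+3\beta-\frac{\alpha R}{\tau_0-T}.
\end{equation}
We multiply by $(\tau_0-T)^{-\alpha}$ and integrate from $O$ to get
\begin{equation}\label{G}
R\le(1+3\beta)\,\tau_0\,G\!\left(1-\frac{T}{\tau_0}\right),\qquad
G(s)=\frac{s^\alpha-s}{1-\alpha}.
\end{equation}
The maximum of $G$ on $[0,1]$ is $\alpha^{2/q}=1/\lambda_n$, attained at
$s=\alpha/\lambda_n$. As $R>\mu$ at $r_0$, we conclude that
\begin{equation}\label{nec2}
p(r_0)>\frac{\lambda_n}{1+3\beta(r_0)} .
\end{equation}
By $(a)$ and $(b)$ this holds for all small $r_0$, and for all $r_0\le r_b$
if $O$ is globally naked. We have thus proved the following two results.\\

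{\bf Result 1.} {\it The central singularity is naked if
$\liminf p>\kappa_n$. It is covered if $\limsup p<\kappa_n$, and also if
$\liminf p<\lambda_n$.}\\

{\bf Result 2.} {\it The central singularity is globally naked if
(\ref{suff}) holds on $(0,r_b]$ for some $x_0>1$. If it is globally naked,
then (\ref{nec2}) holds for every shell of the cloud.}\\

$(iii)$~~The threshold :\\

Fix a unit of length and put $L=\ln(1/\mu)$ and $\sigma=\ln(1/T)$. We assume
here that $L^2f\to0$. This is automatic if $F\ge r^N$ near the centre for
some $N$. We use $w=V_0(x)$ in place of $x$, so that $x=X(w)=(1-w)^{-2/q}$,
and define
$$
P(w,z)=\frac{X(w)}{z}+\Phi_0(X(w)),\qquad K(z)=P(z,z)=h(X(z)).
$$
The function $P$ is increasing and convex in $w$. On $(0,1)$ the function
$K$ takes its minimum $\kappa_n$ only at $z_*=1-1/y_*=q/(2y_*^2)$. From
(\ref{h}),
\begin{equation}
B\equiv\frac{K''(z_*)}{2}=\frac{4(2y_*-1)x_*y_*^6}{q^3},\qquad
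D\equiv\frac{\partial P}{\partial w}(z_*,z_*)=\frac{x_*}{z_*^2},\qquad
c_n\equiv\frac{D^2}{4B}=\frac{x_*y_*^2}{(n-3)\sqrt{2n-5}} .
\end{equation}
Where $x$ is bounded, (\ref{key})--(\ref{err}) give along a ray
\begin{equation}\label{sys}
p=P(w,z)+O(f),\qquad \frac{dz}{d\sigma}=z-V=z-w+O(f).
\end{equation}
Where $x$ and $z$ are both bounded above and away from zero, the relation
$\mu=zT/x$ gives $L=\sigma+O(1)$, and hence $f=o(\sigma^{-2})$.\\

Suppose first that $p\ge\kappa_n-c/L^2$ near the centre, with $c<c_n$. Put
$\omega=D/(2B)$ and $\zeta=z_*-\omega/\sigma$. Each $\gamma_i$ starts with
$z=+\infty$. We claim that, for $r_0$ small enough, $z>\zeta$ on all the
$\gamma_i$ while $r\le r_0$. If not, there is a sequence of points of first
contact with $r\to0$, and hence $\sigma\to\infty$. At these points $z=\zeta$
and
$$
V-z=T\frac{dz}{dT}\le T\frac{d\zeta}{dT}=-\frac{\omega}{\sigma^2}.
$$
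In particular $V<z_*<1$, so $x$ is bounded by (\ref{err}). It is bounded
away from zero by (\ref{key}). Therefore $w\le\hat w$, where
$\hat w=z-\omega/\sigma^2+o(\sigma^{-2})$, and
$$
p\le P(\hat w,z)+o(\sigma^{-2})
=K(\hat w)+\frac{X(\hat w)(\hat w-z)}{z\hat w}+o(\sigma^{-2})
=\kappa_n+\frac{B\omega^2-D\omega+o(1)}{\sigma^2}
=\kappa_n-\frac{c_n+o(1)}{L^2}.
$$
This contradicts $c<c_n$. So the claim holds, and $O$ is naked by $(c)$ with
$v=z_*/2$.\\

Suppose next that $p\le\kappa_n-c/L^2$ near the centre, with $c>c_n$, and
that there is a ray from $O$. Near $O$ it has $x>1$ and $x$ bounded, so $w$
and $z$ are positive and bounded away from 1. Given $\epsilon>0$, there is
$\delta>0$ such that $z-w\ge\delta$ whenever $|z-z_*|\ge\epsilon$ and
$\sigma$ is large. Otherwise there would be a sequence with
$z\to z_\infty\ne z_*$ and $\lim w\ge z_\infty$, along which
$\liminf p\ge K(z_\infty)>\kappa_n$ (with $K(0)=\infty$).

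By (\ref{sys}), therefore, $dz/d\sigma\ge\delta/2$ outside the band
$|z-z_*|<\epsilon$ for large $\sigma$. Being bounded, $z$ cannot lie above
this band. From below it must enter the band and cannot leave it again.
Hence $\xi=z-z_*\to0$. Convexity of $P$ now gives
$$
(D+o(1))(z-w)\ge P(z,z)-P(w,z)=K(z)-p+O(f)
\ge(B+o(1))\xi^2+\frac{c+o(1)}{\sigma^2}.
$$
Since $4Bc/D^2>1$, it follows that $d\xi/d\sigma\ge B_1\xi^2+C_1/\sigma^2$
for large $\sigma$, with positive constants satisfying $4B_1C_1>1$. Then
$Y=\sigma\xi$ obeys
$$
\frac{dY}{d\ln\sigma}\ge B_1Y^2+Y+C_1\ge C_2(1+Y^2)
$$
for some $C_2>0$. This makes $\arctan Y$ unbounded, which is impossible. So
we have the following result.\\

{\bf Result 3.} {\it Let $L^2f\to0$. The central singularity is naked if
$\liminf L^2(p-\kappa_n)>-c_n$, and covered if
$\limsup L^2(p-\kappa_n)<-c_n$.}

\section{\normalsize\bf{Marginally bound case}}

For $f=0$ and $x_0=x_*$, Result 2 reads
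\begin{equation}\label{marg}
p\ge\kappa_n\ \text{on }(0,r_b]\quad\Longrightarrow\quad
O\ \text{is globally naked}\quad\Longrightarrow\quad
p>\lambda_n\ \text{on }(0,r_b].
\end{equation}
For example $\kappa_4=(26+15\sqrt3)/6$, $\lambda_4=9/4$,
$\kappa_5=(11+5\sqrt5)/4$ and $\lambda_5=2$. In our notation the condition
of [11] is $d\tau/d\mu>\kappa_4$ on every shell. This implies $p>\kappa_4$,
but not conversely.\\

We now test the constants. Any $t_0>0$ and any smooth non-decreasing
function $\tau(\mu)$ on $(0,\mu_b]$ with $\tau(0+)=0$ define a marginally
bound cloud through
\begin{equation}\label{cloud}
R=\left[\alpha^{-1}\mu^{q/2}\,(t_0+\tau(\mu)-t)\right]^{\alpha},\qquad
r=R|_{t=0},\qquad F=\mu^q .
\end{equation}
Here $\partial R/\partial\mu>0$ and $m=H^2=\alpha^2/t_s^2$, so (A) and (B)
hold. The choice $\tau=p\mu$ with constant $p$ gives self-similar clouds,
which were studied in higher dimensions by Ghosh and Beesham [15]. By
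(\ref{marg}) and Result 1 they are globally naked for $p\ge\kappa_n$ and
covered for $p<\kappa_n$. So $\kappa_n$ cannot be improved in either
direction.\\

To test $\lambda_n$, take $\lambda>\lambda_n$ and $0<\eta<1/2$, and choose
$x_0>1$ with $\lambda_nx_0^{1/\alpha}<\lambda$. Then choose $0<\delta<1/2$
so small that
\begin{equation}\label{delta}
\lambda-\frac{(\lambda/\alpha)^\alpha\,\delta^{1-\alpha}}{V_0(x_0)}
>\lambda_nx_0^{1/\alpha}.
\end{equation}
For $j\ge0$ put $\mu_j=\delta^j\mu_b$ and $\tau_j=\lambda\mu_j$. Let
$\tau(\mu)$ be smooth, non-decreasing and equal to $\tau_j$ on
$[\mu_{j+1},(1-\eta)\mu_j]$. Then $\liminf p\le\lambda/(1-\eta)$, which is
as close to $\lambda_n$ as we please.

Let $\gamma_i$ start at $T=0$, $\mu=\mu_i$, with $i\ge1$. There
$\alpha x^{1/\alpha}=\lambda/\delta$, so $x>x_0$. Suppose that $x$ first
falls to $x_0$ at time $T_c$, on a shell $\mu_c\in(\mu_{j+1},\mu_j]$. Until
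then $R$ increases and $R\ge V_0(x_0)T$. At the time $T_a$ when the ray is
on the shell $\mu_{j+1}$ we have $\alpha x^{1/\alpha}\le\lambda/\delta$,
that is, $R\le(\lambda/\alpha)^\alpha\delta^{1-\alpha}\mu_j$. So
(\ref{delta}) gives
\begin{equation}\label{Delta}
\Delta\equiv\tau_j-T_a>\lambda_nx_0^{1/\alpha}\mu_j .
\end{equation}
For $T_a\le T<\tau_j$ we have $\tau\ge\tau_j$ on the ray, and hence
$$
\frac{dR}{dT}=1-\frac{\alpha R}{\tau-T}\ge1-\frac{\alpha R}{\tau_j-T},
\qquad R\ge\Delta\,G\!\left(\frac{\tau_j-T}{\Delta}\right).
$$
The last bound equals $\Delta/\lambda_n$ at the time
$T_b=\tau_j-\alpha\Delta/\lambda_n$. If $T_c\ge T_b$, then
$x_0\mu_c=R(T_c)\ge\Delta/\lambda_n$. If $T_c<T_b$, then
$\alpha x_0^{1/\alpha}\mu_c=\tau(\mu_c)-T_c>\alpha\Delta/\lambda_n$. In both
cases (\ref{Delta}) gives $\mu_c>\mu_j$, a contradiction. So $x>x_0$ on all
the $\gamma_i$, and by $(c)$ the singularity is globally naked. This proves
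the following result.\\

{\bf Result 4.} {\it For every $n\ge4$, the constants in the three
conditions of Result 1 and in both implications of (\ref{marg}) are best
possible.}

\section{\normalsize\bf{Smooth initial data}}

We return to arbitrary $f$. Let $H$ and the initial density $\rho_i$ be
smooth even functions of $r$, and let $\rho_i$ vanish at the centre to the
finite order $2k$, where $k\ge0$. This includes all data which are analytic
at the centre. Then
$$
m=\frac{2}{n-2}\int_0^1\rho_i(rs)\,s^{n-2}ds=m_*r^{2k}(1+O(r^2)),\qquad m_*>0,
$$
and
\begin{equation}\label{mu}
\mu=m_*^{1/q}\,r^{\frac{2k}{q}+1+\frac2q}\,(1+O(r^2)).
\end{equation}
It remains to find the behaviour of $\tau$.\\

$(i)$~~$k=0$ :\\

The function $a=R/r$ solves $\ddot a=-\frac q2ma^{-q-1}$ with $a(0)=1$ and
$\dot a(0)=-H$. For $m>0$ the time taken to reach $a=1/2$ is smooth in
$(H,m)$, by the implicit function theorem. So is the remaining time
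$\int_0^{1/2}Q^{-1/2}du$. Hence $t_s$ is a smooth function of $(H,m)$, and
$\tau$ is a smooth even function of $r$.\\

$(ii)$~~$k\ge1$ :\\

Now $H(0)>0$, since otherwise (\ref{ts}) would give $t_s\to\infty$ as
$r\to0$. Near the centre
\begin{equation}\label{tJ}
t_s=\frac{J(\varepsilon)}{\sqrt{H^2-m}},\qquad
\varepsilon=\frac{m}{H^2-m},\qquad
J(\varepsilon)=\int_0^1\frac{du}{\sqrt{1+\varepsilon u^{-q}}} .
\end{equation}
For $q\ge2$ we write $1-J$ as an integral over $(0,\infty)$ minus one over
$(1,\infty)$, and rescale $u$ in the first. For $q=1$ the integral is
elementary. We obtain
\begin{equation}\label{J}
J=\begin{cases}
1-A_q\,\varepsilon^{1/q}
+\displaystyle\int_1^\infty\left[1-(1+\varepsilon u^{-q})^{-1/2}\right]du,
& q\ge2,\\[3mm]
\sqrt{1+\varepsilon}-\varepsilon\ln\left(1+\sqrt{1+\varepsilon}\right)
+\frac12\varepsilon\ln\varepsilon, & q=1,
\end{cases}
\end{equation}
where $A_q=\int_0^\infty[1-(1+u^{-q})^{-1/2}]du$ is finite and positive. The
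integral over $(1,\infty)$ is analytic at $\varepsilon=0$, and
$\varepsilon/r^{2k}$ is smooth, even and positive. Consequently
\begin{equation}\label{tau}
\tau=S(r)-r^{2k/q}S_1(r)\quad(q\ge2),\qquad
\tau=S(r)-r^{2k}\ln(1/r)\,S_1(r)\quad(q=1),
\end{equation}
with $S$ and $S_1$ smooth and even, $S(0)=0$ and $S_1(0)>0$.\\

Suppose that $q=1$, or that $q$ does not divide $k$. Then no Taylor term of
$S$ has the same order as the negative term in (\ref{tau}). But $\tau\ge0$
by (B). So $S$ must begin with a positive term of order less than $2k/q$.
By (\ref{mu}) we have $p\to\infty$, and $O$ is naked.\\

In all remaining cases, including $k=0$, we have $k=jq$ with $j$ an integer,
and $\tau$ is smooth and even. Write $\tau=\tau_*r^{2\ell}(1+O(r^2))$ with
$\tau_*>0$ and $\ell\ge1$. If all the Taylor coefficients of $\tau$ vanish,
put $\ell=\infty$; then $p\to0$. For finite $\ell$,
$$
p=\tau_*m_*^{-1/q}\,r^{2(\ell-j)-1-2/q}\,(1+O(r^2)).
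$$
The exponent is zero only for $n=5$ and $\ell=j+1$. Result 1 decides every
case except $p=\kappa_5+O(r^2)$, which is naked by Result 3. We arrive at
the following classification.\\

{\bf Result 5.} {\it Consider smooth data satisfying (A) and (B), with the
density vanishing to order $2k$ at the centre. If $k\ge1$, and either $n=4$
or $n-3$ does not divide $k$, the central singularity is always naked. In
the other cases $k=j(n-3)$, and it is naked if and only if}
$$
\begin{array}{ll}
\ell=1 & \quad(n=4,\ k=0),\\[1mm]
\ell\le j,\ \text{ or }\ \ell=j+1\ \text{ and }\
\tau_*\ge\frac14(11+5\sqrt5)\sqrt{m_*} & \quad(n=5),\\[1mm]
\ell\le j & \quad(n\ge6).
\end{array}
$$

For $k=0$ this recovers the known outcomes for $n=4$ [3] and $n\ge6$ [6].
For $n=5$, equation (\ref{ts}) gives $t_s=1/(H+\sqrt m)$. With
$m=F_0+F_2r^2+\dots$, $F_0>0$, and $H=H_0+H_2r^2+\dots$, the condition for a
naked singularity becomes
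\begin{equation}
-\left(F_2+2\sqrt{F_0}\,H_2\right)\ge\frac{11+5\sqrt5}{2}\,F_0
\left(H_0+\sqrt{F_0}\right)^2 .
\end{equation}
For $H=\sqrt m$ this is the condition $F_2\le-(11+5\sqrt5)F_0^2$ of [5], and
for $H=0$ it gives the threshold found in [8].\\

$(iii)$~~Globally naked singularities in all dimensions :\\

We finally show that the naked cases with $n\ge6$ do occur. Let $H$ be
smooth, even and positive on $[0,r_b]$, with $H''(0)<0$ and $H'<0$ for
$r>0$. An example is $H=1/(1+r^2)$. Let $\chi\ge0$ be smooth and even, with
$\chi(0)>0$ and $\chi=0$ for $r\ge r_b$. We take
\begin{equation}\label{ex}
\rho_i(r)=\delta\,r^{2n-4}\chi(r)
\end{equation}
with $\delta>0$ small. Then $m=\delta r^{2q+2}\tilde m(r)$, where $\tilde m$
is smooth and positive on $[0,r_b]$. For small $\delta$ we have
$0<f<r^2H^2$ and $F/r^q<1$ on $(0,r_b]$, so (A) holds and no sphere is
trapped initially. Beyond $r_b$ we keep $F$ constant and cut $H$ off
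smoothly. This gives smooth asymptotically flat data on
$\mathbb{R}^{n-1}$.\\

The representation (\ref{tJ}) now holds in the whole cloud, with
$\varepsilon=O(\delta r^{2q+2})$ and $\varepsilon'=O(\varepsilon/r)$. Put
$\theta=1/(q+1)$. By (\ref{J}), both $1-J$ and
$\varepsilon\,dJ/d\varepsilon$ are
$O(\varepsilon^\theta)=O(\delta^\theta r^2)$. Hence
$t_s'=(1/H)'+O(\delta^\theta r)$ uniformly on $(0,r_b]$. For small $\delta$
it follows that
\begin{equation}\label{tex}
t_s'>0,\qquad C^{-1}r^2\le\tau\le Cr^2,
\end{equation}
with $C$ independent of $\delta$.\\

To verify (B) we differentiate $t=\int_a^1Q^{-1/2}du$ with respect to $r$:
$$
a'=\sqrt{Q(a,r)}\;I(a),\qquad
I(a)=\int_a^1\frac{-2HH'-m'(u^{-q}-1)}{2Q^{3/2}}\,du .
$$
The numerator is positive at $u=1$ and monotone in $u$. So, as $a$ goes from
1 to 0, $I$ first increases and then possibly decreases. Since $I(1)=0$ and
$I(0)=t_s'>0$, we have $I\ge0$ throughout. Thus $R'=a+ra'>0$.\\

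Further, $\mu=O(\delta^{1/q}r^{3+4/q})$, so (\ref{tex}) shows that
$\inf p\to\infty$ as $\delta\to0$. The bound on $p$ in (\ref{suff}), with
$x_0=2$, stays bounded. Hence $O$ is globally naked for small $\delta$, by
Result 2.\\

It remains to examine the curvature, since the central density is zero. Fix
$\delta$. For $T\ge0$,
$$
\frac{a}{2\sqrt{Q(a/2,r)}}\le\int_0^a\frac{du}{\sqrt Q}=\tau-T\le Cr^2 .
$$
If $a\ge r^2$, then $Q(a/2,r)\le H^2+2^qmr^{-2q}$ is bounded. So in every
case $a=O(r^2)$ for $T\ge0$, and
$$
\frac{F}{R^{n-1}}=\frac{m}{a^{q+2}}\ge\frac{\rm const}{r^2}
$$
with a positive constant. The left side is the sectional curvature of the
planes tangent to the symmetry spheres. The Riemann tensor of (\ref{metric})
is diagonal on the bivectors of the comoving frame, so the Kretschmann
scalar is at least $2(n-2)(n-3)F^2/R^{2n-2}$. This completes the proof of
our last result.\\

{\bf Result 6.} {\it For every $n\ge4$, every $H$ and $\chi$ as above, and
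all sufficiently small $\delta$, the smooth asymptotically flat data
(\ref{ex}) collapse without shell crossing to a globally naked singularity.
The Kretschmann scalar diverges at least as fast as $r^{-4}$ along every
causal curve which issues from it.}

\section{\normalsize\bf{Discussion and Concluding Remarks}}

The hypergeometric functions which obstructed the non-marginal analysis in
[5] never have to be inverted. The energy function enters the local
conditions only through the collapse time $t_s$, and the self-similar
threshold $\kappa_n$ applies to general profiles. A second constant
$\lambda_n$ limits how far the delay may drop on individual shells.\\

The role of the dimension is now clear. With positive central density the
Schwarzschild radius grows as $r^{(n-1)/(n-3)}$, while smooth data can only
produce a delay $O(r^2)$. The delay is then too small when $n\ge6$. If the
density vanishes at the centre, the Schwarzschild radius is smaller, and a
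smooth velocity gradient supplies enough delay in any dimension. This cannot
happen in marginally bound collapse, where $H=\sqrt m$. Smoothness alone
therefore does not restore cosmic censorship for $n\ge6$. We stress that a
vanishing central density is not generic among smooth data, and that the
conclusion of [6] stands when the central density is positive.\\

We have not obtained a necessary and sufficient condition for completely
arbitrary profiles. Results 1 and 3 leave undecided, for instance, data for
which $p$ keeps oscillating across $\kappa_n$ with a finite amplitude while
staying above $\lambda_n$. Such behaviour does not occur in the class of
Result 5. We have also excluded shell crossing. It would be interesting to
know whether a ratio like $p$ controls visibility in the presence of
pressure.\\\\

{\bf References:}\\
\\
$[1]$ S. W. Hawking and G. F. R. Ellis, The large scale structure of
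space-time (Cambridge Univ. Press, Cambridge, 1973).\\
$[2]$ R. Penrose, {\it Riv. Nuovo Cimento} {\bf 1} 252 (1969).\\
$[3]$ D. M. Eardley and L. Smarr, {\it Phys. Rev. D} {\bf 19} 2239 (1979);
D. Christodoulou, {\it Commun. Math. Phys.} {\bf 93} 171 (1984);
R. P. A. C. Newman, {\it Class. Quantum Grav.} {\bf 3} 527 (1986).\\
$[4]$ P. S. Joshi and I. H. Dwivedi, {\it Phys. Rev. D} {\bf 47} 5357
(1993); S. Barve, T. P. Singh, C. Vaz and L. Witten, {\it Class. Quantum
Grav.} {\bf 16} 1727 (1999); N. Ortiz and O. Sarbach, {\it Class. Quantum
Grav.} {\bf 28} 235001 (2011).\\
$[5]$ U. Debnath and S. Chakraborty, Gravitational Collapse in Higher
Dimension, arXiv preprint (November 2002).\\
$[6]$ R. Goswami and P. S. Joshi, {\it Phys. Rev. D} {\bf 69} 104002 (2004),
{\it gr-qc}/0405049; see also A. Mahajan, R. Goswami and P. S. Joshi,
{\it Phys. Rev. D} {\bf 72} 024006 (2005).\\
$[7]$ R. Giamb\`o and S. Quintavalle, arXiv:0707.1608 (2007).\\
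$[8]$ R. Mizuno, S. Ohashi and T. Shiromizu, arXiv:1607.02698 (2016).\\
$[9]$ A. Ganguly, R. Gannouji and A. Kumar, arXiv:2606.20540 (2026).\\
$[10]$ S. Weitkamp, {\it J. Geom. Phys.} {\bf 54} 213 (2005), as cited in
[7].\\
$[11]$ S. Jhingan and S. Kaushik, arXiv:1406.3087 (2014).\\
$[12]$ J. Wheeler, arXiv:2205.11639 (2022).\\
$[13]$ E. Hille, {\it Trans. Amer. Math. Soc.} {\bf 64} 234 (1948).\\
$[14]$ R. Giamb\`o, F. Giannoni, G. Magli and P. Piccione, {\it Commun.
Math. Phys.} {\bf 235} 545 (2003).\\
$[15]$ S. G. Ghosh and A. Beesham, {\it Phys. Rev. D} {\bf 64} 124005
(2001).\\

\end{document}
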